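\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bt}{\boldsymbol{\theta}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
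\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Iterated Eichler Integrals and Spherical Seifert Manifolds]
{Iterated Eichler Integrals and the Quantum Invariants of Spherical Seifert Manifolds for All Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a spherical 3-manifold with non-cyclic fundamental group $\Gamma$. We construct finitely many iterated Eichler integrals of theta series of weight $3/2$ such that the Witten--Reshetikhin--Turaev invariant of $\M$ is a polynomial in them, for every simple gauge group $G$. We determine the exact number of integrations needed, that is, the quantum modular depth. It is the rank of $G$ minus the least rank of the centralizer of a homomorphism $\Gamma\to G$, and it can be read off from Klein's invariant polynomials. For the Poincar\'e sphere, all SU($n$) invariants are polynomials in eight algebraically independent integrals, one for each non-trivial irreducible representation of $\Gamma$.
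\end{abstract}

\maketitle

\section{Introduction}

The link between quantum invariants of 3-manifolds and modular forms goes back to Lawrence and Zagier~\cite{LZ}. They identified the SU(2) Witten--Reshetikhin--Turaev (WRT) invariant of the Poincar\'e sphere with a limiting value of the Eichler integral of a theta series of weight $3/2$. Hikami~\cite{Hik} found such expressions, case by case, for the quotients of $S^3$ by all binary polyhedral groups. He deduced exact asymptotic expansions, and he related the theta series to Klein's invariant polynomials.

For SU(2), the description by limits of $q$-series and the asymptotic expansion have since been extended to large classes of manifolds~\cite{AHL,Mu1,Mu2}. Less is known for a gauge group of rank $r>1$. For simply-laced groups, Murakami and Terashima~\cite{MT} wrote the WRT invariants of Seifert homology spheres as radial limits of $q$-series. Bringmann, Kaszian and Milas~\cite{BKM} introduced quantum modular forms of higher depth, in which iterated integrals replace the Eichler integral. Integral representations and transformation laws for false theta functions of higher rank appear in~\cite{BKMN1,BKMN2,Mu2}. Closest to our subject, Cheng, Coman, Passaro and Sgroi~\cite{CCPS} conjectured that the $q$-series of Seifert manifolds have depth at most $r$, and they proved this for SU(3) and three singular fibers. These works bound the depth from above.

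We consider every spherical 3-manifold $\M=S^3/\Gamma$ with $\Gamma\subset\mathrm{SO}(4)$ non-cyclic. This class contains the manifolds of~\cite{Hik}. Such a manifold is Seifert fibered over $S^2$, with three singular fibers of orders
\[
(p_1,p_2,p_3)=(2,2,K),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]
We call these cases dihedral, tetrahedral, octahedral and icosahedral. The gauge group $G$ is any compact, simply connected simple group. It has rank $r$ and complexified Lie algebra $\g$.

There are three results. The first is an explicit formula for the WRT invariant in terms of iterated Eichler integrals of unary theta series of weight $3/2$ (Theorem~\ref{thm:main}). It holds at all roots of unity where the invariant is defined. For fixed $\M$, finitely many integrals generate the invariants for all $G$ at once.

The second result is the exact depth (Theorem~\ref{thm:depth}):
\begin{equation}\label{depthformula}
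d=r-\min_{\varrho:\Gamma\to G}\rank Z_G(\varrho).
\end{equation}
Here $Z_G(\varrho)$ is the centralizer of the image of $\varrho$. With $s,s',\mathcal C$ as in Table~\ref{tab:d}, this gives
\[
d(\mathfrak{sl}_n)=n-\Bigl\lceil\frac ns\Bigr\rceil,\quad
d(B_n)=d(C_n)=n-\Bigl\lceil\frac{\max(n-s',0)}{s}\Bigr\rceil,\quad
d(D_n)=n-\Bigl\lceil\frac{n-c}{s}\Bigr\rceil,
\]
where $c$ is the largest element of $\mathcal C$ with $c\le n$. Hence, for each $\M$, the depth equals the rank for only finitely many groups.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c}
&(2,2,K)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline\hline
s&2&3&4&6\\
s'&\lfloor K/2\rfloor&1&4&7\\
\mathcal C&\text{even }c,\ 0\le c\le K/2+1&0,2&0,2,3,4&0,2,3,4,5,6,8\\ \hline
d(G_2)&1+\delta_6&2&2&2\\
d(F_4)&2+\delta_6+\delta_{12}&3&4&4\\
d(E_6)&3+\delta_6&5&5&6\\
d(E_7)&4+\delta_6+\delta_{10}+\delta_{18}&5&6&7\\
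d(E_8)&4+\delta_6+\delta_{10}+\delta_{18}+\delta_{30}&6&6&8
\end{array}
\]
\caption{The depth. Here $\delta_a=1$ if $K\ge a$, and $\delta_a=0$ otherwise.}\label{tab:d}
\end{table}

The third result concerns the Poincar\'e sphere (Theorem~\ref{thm:mckay}). Its SU($n$) invariant is a sum over the flat SU($n$) connections, and the integral attached to a direct sum is the product of the integrals attached to the summands. The eight non-trivial irreducible representations give algebraically independent integrals.

Section~\ref{sec:pre} contains the analytic tools. In Section~\ref{sec:wrt} we rewrite the surgery formula. Section~\ref{sec:sph} gives the expression by Eichler integrals and the asymptotic expansion. In Section~\ref{sec:plato} we prove the second and third results, and we close with some remarks.

\section{Preliminaries}\label{sec:pre}

We write $\ee(t)=\E^{2\pi\I t}$. The variable $x$ is rational, and $q^a$ means $\ee(ax)$. Let $\cP$ be the $\C$-span of the functions $q^a$ with $a\in\Q$. The principal congruence subgroup $\Gamma(M)$ is always taken with $M$ sufficiently divisible.

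\subsection{Iterated Eichler Integrals}

Let $\Theta$ be the span of the series $\sum_{n\in\Z}n\,\psi(n)\,\ee(\kappa n^2w)$ with $\psi$ periodic and $\kappa\in\Q_{>0}$. It is also the span of the series $\Psi_P^{(a)}$ of~\cite{Hik}. Each $\theta\in\Theta$ is a cusp form of weight $3/2$~\cite{Shi}. Thus $\theta(\gamma w)=j(\gamma,w)^3\theta(w)$ on some $\Gamma(M)$, where $j(\gamma,w)^2=\gamma_{21}w+\gamma_{22}$. The space $\Theta$ is stable under the involution $\theta^*(w)=(w/\I)^{-3/2}\theta(-1/w)$. We set
\begin{equation}\label{iterated}
I(\theta_1,\dots,\theta_k;x)=\int_{0<t_1<\dots<t_k}\prod_{j=1}^k\theta_j(x+\I t_j)\,\frac{dt_j}{\sqrt{t_j}},
\end{equation}
with $I=1$ for $k=0$. We extend this linearly to $\bt\in\Theta^{\otimes k}$, and call $I(\bt)$ an \emph{iterated Eichler integral of length $k$}. For $k=1$ we have $I(\Psi_P^{(a)};x)=\sqrt{2P}\,\widetilde\Psi_P^{(a)}(x)$, the Eichler integral of~\cite{LZ,Hik}. Multiplication of these integrals corresponds to the shuffle product of tensors.

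The integral~\eqref{iterated} is the iterated integral from $x$ to $\infty$ of the forms
\[
\omega_\theta^x=\frac{\theta(w)\,dw}{\I\sqrt{(w-x)/\I}} .
\]
For $\gamma\in\Gamma(M)$ put $J_\gamma(x)=\overline{j(\gamma,x)}$. The identity $\gamma w-\gamma x=(w-x)/(j(\gamma,w)J_\gamma(x))^2$ gives $\gamma^*\omega_\theta^{\gamma x}=J_\gamma(x)\,\omega_\theta^x$. Composition of paths~\cite{Chen} then yields
\begin{equation}\label{modular}
I(\theta_1,\dots,\theta_k;\gamma x)=J_\gamma(x)^k\sum_{j=0}^kI(\theta_1,\dots,\theta_j;x)\,R_\gamma(\theta_{j+1},\dots,\theta_k;x).
\end{equation}
Here $R_\gamma$ is the iterated integral of the forms $\omega^x_\theta$ from $\infty$ to $\gamma^{-1}\infty$. It is bounded on $\R$, and real-analytic for $x\ne\gamma^{-1}\infty$.

\subsection{Depth}

Let $\cQ\subset\Q$ be the set of finite points of a non-empty union of $\Gamma(M)$-orbits of cusps. We identify two functions on $\cQ$ if they agree outside a nowhere dense set. Let $\cO$ be the ring of functions on $\R$ that are real-analytic off a finite set, taken modulo finite sets.

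Put $\cF_{-1}=0$. A function $f$ on $\cQ$ is a \emph{quantum modular form of depth at most $n$} if there are a subgroup $H\subset\Gamma(M)$ of finite index and units $u_\gamma\in\cO$ such that
\[
f\circ\gamma-u_\gamma f\in\cF_{n-1}\qquad(\gamma\in H).
\]
Let $\cF_n$ be the $\cO$-span of these forms. A function has \emph{depth $n$} if it lies in $\cF_n\setminus\cF_{n-1}$.

This follows~\cite{BKM}, except that we allow arbitrary multipliers and non-constant forms of depth zero. The wider definition strengthens lower bounds. Our upper bounds use only the multipliers $J_\gamma^k$, and only $\Gamma(M)$-invariant functions in depth zero. The next statement is an analogue of Chen's linear independence of iterated integrals.

\begin{prop}\label{prop:indep}
Let $\bt_k\in\cO\otimes\Theta^{\otimes k}$ for $0\le k\le n$, with $\bt_n\neq0$. Then $\sum_kI(\bt_k)$ has depth exactly $n$ on $\cQ$.
\end{prop}

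\begin{proof}
We begin with two facts about a subgroup $H$ of finite index.

(a) Every $H$-orbit in $\mathbb P^1(\R)$ is dense, so the $H$-invariant elements of $\cO$ are constant. A non-zero ideal of $\cO$ contains the indicator function of an open interval, and finitely many $H$-translates of this interval cover $\mathbb P^1(\R)$. So the only $H$-stable ideals are $0$ and $\cO$. It follows that a quantum modular form $f$ of depth at most $n$ for $H$ generates a module $\cO f\subset\cF_n/\cF_{n-1}$ that is either zero, or free over $\cO$ and simple over $\cO\rtimes H$. A finite sum of such modules is semisimple.

(b) Let $\theta\in\Theta$ and $g\in\cO$ satisfy $J_\gamma^{-1}\,g\circ\gamma-g=R_\gamma(\theta)$ for all $\gamma\in H$. We claim that $\theta=0$. For a translation we have $R_\gamma=0$, so $g$ is periodic and hence analytic on $\R$. Now take $\gamma$ with $x_0=\gamma^{-1}\infty$ finite. Then $g(\gamma x)\to0$ as $x\to x_0$, and periodicity forces $g=0$. Thus $R_\gamma(\theta)=0$. Analytic continuation to $x=x_0-\I t'$ gives
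\[
\int_0^\infty\theta(x_0+\I t)(t+t')^{-1/2}dt=0\qquad(t'>0).
\]
Write $(t+t')^{-1/2}=\int_0^\infty\E^{-(t+t')v}(\pi v)^{-1/2}dv$. Injectivity of the Laplace transform, used twice, gives $\theta=0$.

Fix a basis of $\Theta$, and let $I_{\mathsf w}$ be the integral attached to a word $\mathsf w$ in this basis. By~\eqref{modular}, a word of length $n$ gives a form of depth at most $n$ with multiplier $J_\gamma^n$. We show by induction on $n$ that these forms are $\cO$-independent modulo $\cF_{n-1}$. The case $n=0$ is clear.

It suffices to prove independence over $\C$. Indeed, take a minimal $\cO$-dependent family. By simplicity, one member is an $\cO$-combination of the others. The coefficients are unique, hence $H$-invariant, hence constant.

Suppose then that $f=\sum c_{\mathsf w}I_{\mathsf w}\in\cF_{n-1}$ with $c_{\mathsf w}\in\C$. Collect the words by their prefixes $\mathsf v$ of length $n-1$, so that $f=\sum_{\mathsf v}I(\mathsf v\otimes\theta_{\mathsf v})$. By~\eqref{modular},
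\[
J_\gamma^{-n}f\circ\gamma-f\equiv\sum_{\mathsf v}R_\gamma(\theta_{\mathsf v})\,I_{\mathsf v}\pmod{\cF_{n-2}} .
\]
By (a) and the induction hypothesis, the class of $f$ in $\cF_{n-1}/\cF_{n-2}$ lies in a direct sum $\bigoplus_{\mathsf v}\cO I_{\mathsf v}\oplus N$ of $\cO\rtimes H$-modules, for a suitable $H$. Let $g_{\mathsf v}I_{\mathsf v}$ be its components. Then $J_\gamma^{-1}g_{\mathsf v}\circ\gamma-g_{\mathsf v}=R_\gamma(\theta_{\mathsf v})$, and (b) gives $\theta_{\mathsf v}=0$.
\end{proof}

In particular, a sum $\sum_kI(\bt_k)$ with $\bt_k\in\cP\otimes\Theta^{\otimes k}$ determines its components $\bt_k$.

\subsection{Sums over Cones}

Let $V$ be a Euclidean space with a rational structure $V_\Q$ on which the inner product is rational. We identify a vector $\beta$ with the linear form $(\beta,y)$. For a subspace $U$, let $\mathcal N_U$ be the span of the fractions $\prod_i\beta_i^{-s_i}$, where $(\beta_i)$ is a basis of $U$ and $s_i\ge1$. The following decomposition is known; see~\cite{BeV,GPZ}.

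\begin{lemma}\label{lem:frac}
Let $F$ be a polynomial divided by a product of linear forms.
\begin{enumerate}
\item $F$ is uniquely a finite sum $\sum_UF_U$ with $F_U\in\mathrm{Sym}(U^\perp)\cdot\mathcal N_U$. Only the linear forms in the denominator of $F$ are needed as denominators.
\item Suppose that $F$ has order at least $-\dim U$ along $U^\perp$, for each $U$ spanned by such forms. Then all exponents $s_i$ can be taken equal to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partial fractions reduce existence to the case of independent denominators $\beta_i$, spanning some $U$. Expand the numerator in the $\beta_i$ and a basis of $U^\perp$, and use induction on the degree of the denominator.

By~\cite[Theorem~1]{BrV}, no non-zero element of $\mathcal N_U$ is a sum of fractions on $U$ whose denominators fail to span $U$. Take $U$ maximal with $F_U\ne0$. Fix a generic $b\in U^\perp$, and expand $F(b+y)$ into homogeneous parts in $y\in U$. Any other $F_{U'}$ contributes fractions with denominators in $U\cap U'\ne U$. Hence no homogeneous part of $F_U(b+y)$ is cancelled. This proves uniqueness.

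For (2), the terms with all $s_i=1$ satisfy the hypothesis, so we may subtract them. If anything remained, the preceding argument would give an order less than $-\dim U$ along some $U^\perp$.
\end{proof}

Let $F$ be a holomorphic germ at $0$ divided by linear forms. We define $\CT F$ as the component with $U=0$ of its homogeneous part of degree $0$. This is linear in $F$, and it equals $F(0)$ when $F$ is holomorphic.

Let $C$ be the cone generated by independent vectors $\beta_1,\dots,\beta_k\in V_\Q$, and let $U$ be their span. Each ordering of the $\beta_i$ gives an orthonormal \emph{frame} $\nu=(\nu_1,\dots,\nu_k)$ by the Gram--Schmidt process. We write $m_j=(m,\nu_j)$. For $m\in U$ put
\[
E_C(m)=\int_C\E^{-\pi|v-m|^2}dv,\qquad a_C(m)=\lim_{t\to\infty}E_C(\sqrt t\,m).
\]
Thus $a_C(m)$ is the solid angle of $C$ at $m$. It is constant on each open face, equal to $1$ in the interior and $0$ outside $C$. Call $\psi:U\to\C$ \emph{periodic} if it is a linear combination of indicator functions of rational cosets of full rational lattices in $U$. The series
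\[
S(C,\psi)(y)=\sum_ma_C(m)\,\psi(m)\,\ee((m,y))
\]
converges when all $\operatorname{Im}(\beta_i,y)>0$. It is a finite sum of products of geometric series, so it continues meromorphically.

For a face $D$ of $C$, let $C/D$ be the projection of $C$ orthogonal to $D$. Let $\psi_D(m)$ be the mean density of $\psi$ on $m+\operatorname{span}D$. Put
\[
\Lambda_D(y)=\int_D\ee((v,y))\,dv=\frac{\operatorname{vol}(\beta_i:\beta_i\in D)}{\prod_{\beta_i\in D}(-2\pi\I(\beta_i,y))}.
\]
Taking the leading term of each geometric series along $D$ gives
\begin{equation}\label{coneres}
\bigl(S(C,\psi)/\Lambda_D\bigr)\big|_{D^\perp}=S(C/D,\psi_D).
\end{equation}
The next lemma combines the local Euler--Maclaurin formula of~\cite{BeV} with the recursion for generalized error functions~\cite{Naz,BKMN1}.

\begin{lemma}\label{lem:cone}
We have
\[
\CT S(C,\psi)=\sum_\nu\int_{0<t_1<\dots<t_k}\Bigl(\sum_m\psi(m)\prod_{j=1}^k\frac{m_j}{2\sqrt{t_j}}\,\E^{-\pi t_jm_j^2}\Bigr)dt_1\cdots dt_k .
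\]
\end{lemma}

\begin{proof}
Near $0$, the function $S(C,\psi)\prod\beta_i$ is holomorphic. Repeated Taylor division gives $S(C,\psi)=\sum_Dh_D\Lambda_D$, where $h_D$ is a holomorphic function of the projection of $y$ orthogonal to $D$. By~\eqref{coneres} and the uniqueness in Lemma~\ref{lem:frac}, $h_D$ is the function $h_0$ of the pair $(C/D,\psi_D)$. Let $A(C,\psi)$ be the formal series in $\epsilon$ obtained by integrating the Taylor series of $h_0(\sqrt\epsilon\,y)$ against $\E^{-\pi|y|^2}$. Its constant term is $\CT S(C,\psi)$.

We expand $W(\epsilon)=\sum_ma_C(m)\psi(m)\E^{-\pi\epsilon|m|^2}$ as $\epsilon\searrow0$ in two ways. First, choose $\eta\in U$ with all $(\beta_i,\eta)>0$. Then
\[
W(\epsilon)=\int_{U+\I\eta}S(C,\psi)(\sqrt\epsilon\,y)\,\E^{-\pi(y,y)}dy .
\]
On this contour the first factor is $O(\epsilon^{-k/2})$. So the region $|y|>\epsilon^{-1/4}$ is negligible, and we may expand term by term:
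\begin{equation}\label{exp1}
W(\epsilon)\simeq\sum_DE_D(0)\,\epsilon^{-\dim D/2}A(C/D,\psi_D).
\end{equation}

Second, let $n_D$ be the inward unit normal of a facet $D$, and let $m_D$ be the projection of $m$ to its span. The divergence theorem gives
\[
\frac{d}{dt}E_C(\sqrt t\,m)=\sum_{D\text{ facet}}\frac{(m,n_D)}{2\sqrt t}\,\E^{-\pi t(m,n_D)^2}E_D(\sqrt t\,m_D).
\]
We integrate from $t=0$ and iterate. This yields $a_C(m)=\sum_DE_D(0)\,\kappa_{C/D}(m-m_D)$, summed over all faces, where
\[
\kappa_C(m)=\sum_\nu\int_{0<t_1<\dots<t_k}\prod_j\frac{m_j}{2\sqrt{t_j}}\,\E^{-\pi t_jm_j^2}\,dt_j
\]
is bounded. Put $B(C,\psi)=\sum_m\kappa_C(m)\psi(m)\E^{-\pi\epsilon|m|^2}$. Poisson summation along each $D$ gives
\begin{equation}\label{exp2}
W(\epsilon)=\sum_DE_D(0)\,\epsilon^{-\dim D/2}B(C/D,\psi_D)+O(\epsilon^\infty).
\end{equation}

Comparing~\eqref{exp1} with~\eqref{exp2}, induction on $k$ shows that $B(C,\psi)\simeq A(C,\psi)$ to all orders. It remains to let $\epsilon\to0$ in $B(C,\psi)$. The lines $\R\nu_j$ are rational, so $\sum_m\psi(m)\prod_jm_j\E^{-\pi(t_j+\epsilon)m_j^2}$ is a finite sum of products $\prod_j\theta_j(\I t_j+\I\epsilon)$ with $\theta_j\in\Theta$. These are bounded and decay exponentially in the $t_j$, so dominated convergence applies.
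\end{proof}

\subsection{Eichler Integrals from Residues}

Fix $e\in\Q_{>0}$. Let $F$ be a quotient
\begin{equation}\label{simple}
\frac{\ee((\mu,y))}{\prod_{i}\bigl(1-\zeta_i\,\ee((\beta_i,y))\bigr)},\qquad\mu,\beta_i\in V_\Q,\quad\zeta_i\text{ roots of unity},
\end{equation}
or a linear combination of such quotients. Define $T_xF$ by multiplying the coefficient of $\ee((m,y))$ in a convergent expansion of $F$ by $q^{|m|^2/2e}$. This multiplier is periodic on every rational lattice. So $T_x$ acts as a finite combination of translations, and it does not depend on the expansion. Put
\[
\langle F\rangle(x)=\CT(T_xF).
\]
Let $\cL$ be the span of the quotients~\eqref{simple} with linearly independent $\beta_i$.

A \emph{path} is a sequence $v=(v_1,\dots,v_k)$ of mutually orthogonal non-zero vectors in $V_\Q$. We write $|v|=(|v_1|,\dots,|v_k|)$, $U_j=\operatorname{span}(v_1,\dots,v_j)$ and $\bar v_j=v_1+\dots+v_j$. We call $\bar v_k$ the end point. With $y_j=(y,v_j)/|v_j|$, put
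\[
\Res_vF=\Res_{y_k=|v_k|}\cdots\Res_{y_1=|v_1|}F .
\]
This is a function of the projection $y^\perp$ of $y$ to $U_k^\perp$.

For $\bt\in\cP\otimes\Theta^{\otimes k}$ and $\xi\in\R_{>0}^k$, define the \emph{coefficients} $[\bt]_\xi\in\cP$ by
\[
\bt^*(w_1,\dots,w_k)=\sum_\xi[\bt]_\xi\prod_{j=1}^k(-\pi e\,\xi_j)\,\ee(e\,\xi_j^2w_j/2),
\]
where $*$ acts on each factor $\Theta$. The coefficients determine $\bt$.

\begin{prop}\label{prop:res}
Let $F\in\cL$. Then $\langle F\rangle=\sum_kI(\langle F\rangle_k)$ for unique $\langle F\rangle_k\in\cP\otimes\Theta^{\otimes k}$. Moreover $\Res_vF\in\cL$, and
\begin{equation}\label{coef}
[\langle F\rangle_k]_\xi=\sum_{|v|=\xi}\langle\Res_vF\rangle_0 .
\end{equation}
\end{prop}

\begin{proof}
Modulo terms with fewer denominators, multiplying~\eqref{simple} by $\zeta_i\ee((\beta_i,y))$ does not change it. The boundary faces in $S(C,\psi)$ also contribute terms with fewer denominators. By induction, $\cL$ is spanned by the functions $F=\ee((\mu,y))\,S(C,\psi)$ with $\mu\perp C$, and it suffices to treat these. Let $n=\dim C$.

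We have $\langle F\rangle=q^{|\mu|^2/2e}\CT S(C,\psi\,q^{|m|^2/2e})$, because $\mu\perp C$. By Lemma~\ref{lem:cone} this equals $q^{|\mu|^2/2e}I(\bt)$, where
\[
\bt=\sum_\nu\sum_m\psi(m)\prod_{j=1}^n\frac{m_j}{2\sqrt e}\,\ee(m_j^2w_j/2e).
\]
Uniqueness follows from Proposition~\ref{prop:indep}. Let $\widehat\psi(b)$ be the mean density of $\psi(m)\ee((m,b))$. Poisson summation gives
\begin{equation}\label{poisson}
\bt^*=\sum_\nu\sum_{b}\widehat\psi(b)\prod_{j=1}^n\frac{-\I e\,(b,\nu_j)}{2}\,\ee(e\,(b,\nu_j)^2w_j/2).
\end{equation}

The residue $\Res_vF$ vanishes unless $U_1,\dots,U_k$ are spanned by faces of $C$. In that case let $D$ be the face spanning $U_k$, and let $\nu$ be a frame with $v_j\in\R\nu_j$. By~\eqref{coneres},
\[
\Res_vF=\prod_{j=1}^k\frac{\operatorname{sign}(v_j,\nu_j)}{-2\pi\I}\cdot\ee((\mu,y))\,S\bigl(C/D,(\psi\,\ee((\cdot,\bar v_k)))_D\bigr).
\]
If $k<n$, this has no component of length $0$. So both sides of~\eqref{coef} vanish for $k\neq n$. If $k=n$, the last factor is $\widehat\psi(\bar v_k)$, and~\eqref{coef} is~\eqref{poisson}.
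\end{proof}

\section{Witten--Reshetikhin--Turaev Invariant}\label{sec:wrt}

Let $\Phi\subset V$ be the root system of $\g$, with short roots of squared length $2$. Let $W$ be the Weyl group, $\rho$ the Weyl vector, $X$ the weight lattice, and $X^*$ its dual, the coroot lattice. Put
\[
\Delta(y)=\sum_{w\in W}\det(w)\,\ee((w\rho,y))=\prod_{\alpha>0}2\I\sin\pi(\alpha,y).
\]
We write $\Av$ for the mean value of a periodic function on a lattice, and set
\[
\mathcal G(x)=\Av_{\lambda\in X}q^{-|\lambda|^2/2},\qquad\cQ=\{x\in\Q:\mathcal G(x)\ne0\}.
\]
The WRT invariant $\tau^\g_x(\M)$, normalized by $\tau^\g_x(S^3)=1$, is defined for $x\in\cQ$ with large enough denominator~\cite{Le,HL}. As in~\cite{HL}, every choice of the fractional powers of $q$ is allowed; it is fixed by $x$. Chern--Simons theory at level $k$ corresponds to $x=1/N$, where $N$ is $k+h^\vee$ times the lacing number.

With a suitable orientation, $\M$ is the boundary of a negative definite plumbing along a star with three legs~\cite{Or}. We fix this orientation; the opposite one gives the complex conjugate invariant. Let $-\bL$ be the linking matrix, of size $\ell$, where $\bL$ has entry $-1$ for each edge. Label the central vertex by $0$ and the three leaves by $1,2,3$. The block $\bL_j$ of the $j$-th leg has determinant $p_j$. Put
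\[
e=\frac1{(\bL^{-1})_{00}},\qquad\varkappa=\sum_{j=1}^3(\bL_j^{-1})_{jj},\qquad\phi=3\ell-\tr\bL-\varkappa .
\]

In the surgery formula~\cite[\S\S1.2, 2]{Le}, the Hopf link has value $\sum_w\det(w)q^{(w\lambda,\mu)}/\Delta(x\rho)$ and a twist contributes $q^{(|\lambda|^2-|\rho|^2)/2}$. The $(-1)$-framed unknot gives the normalizing average $|W|\,\mathcal G(x)\,q^{3|\rho|^2/2}/\Delta(x\rho)$. Removing the sum over $W$ on each edge by symmetry, we obtain
\begin{equation}\label{surgery}
Z_\g(x):=|W|\,q^{\phi|\rho|^2/2}\Delta(x\rho)\,\tau_x^\g(\M)
=\frac{q^{-\varkappa|\rho|^2/2}}{\mathcal G(x)^\ell}\,\Av'_{\lambda\in X^\ell}\,q^{-\bL[\lambda]/2}\,\frac{\prod_{j=1}^3\Delta(x\lambda_j)}{\Delta(x\lambda_0)} .
\end{equation}
Here $\bL[\lambda]=\sum\bL_{ab}(\lambda_a,\lambda_b)$, and the prime means that terms with $\Delta(x\lambda_0)=0$ are replaced by zero. The right side defines $Z_\g$ on all of $\cQ$.

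For $u$ in the finite group $\bL^{-1}(X^*)^\ell/(X^*)^\ell$, put
\begin{equation}\label{fu}
f_u(y)=\frac{\prod_{j=1}^3\Delta(u_j+y/p_j)}{\Delta(u_0+y)} .
\end{equation}
Solving $\bL u\equiv0$ along each leg, starting from its leaf, gives
\begin{equation}\label{leg}
p_ju_j\equiv u_0\pmod{X^*}.
\end{equation}

\begin{prop}\label{prop:wrt}
The set $\cQ$ consists of the finite points of a union of $\Gamma(M)$-orbits. There are $\Gamma(M)$-invariant functions $g_u$ on $\cQ$ such that
\[
Z_\g=\sum_ug_u\,\langle f_u\rangle .
\]
On the orbit $\cQ_0\subset\cQ$ of $0$ we have $Z_\g=\langle f_0\rangle$. For the Poincar\'e sphere this holds on all of $\cQ$.
\end{prop}

\begin{proof}
As in~\cite{MT}, we deform the sum to a meromorphic function that is regular at the origin. Put
\[
F(y)=\mathcal G(x)^{-\ell}\Av_{\lambda}\,q^{-\bL[\lambda]/2}\,\frac{\prod_j\Delta(x\lambda_j+y/p_j)}{\Delta(x\lambda_0+y)},
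\]
with no term omitted. For fixed $\lambda_0$, the average over the $j$-th leg is an entire function $N_j(y)$. Suppose that $x(\alpha,\lambda_0)\in\Z$ for a root $\alpha$. Then $q^{(\lambda_0,s_\alpha\lambda)}=q^{(\lambda_0,\lambda)}$ for all $\lambda\in X$. Applying $s_\alpha$ to all variables of the leg gives $N_j(s_\alpha y)=-N_j(y)$. So $N_1N_2N_3$ is divisible by $(\alpha,y)^3$, while the denominator has a simple zero along $(\alpha,y)=0$. Hence $F$ is holomorphic at $0$, and $F(0)=q^{\varkappa|\rho|^2/2}Z_\g(x)$.

For $\operatorname{Im}y_0$ in the open dominant chamber, expand
\[
\frac{\prod_j\Delta(y_j)}{\Delta(y_0)}=\sum_{n\in X^\ell}c(n)\,\ee\Bigl(\sum_a(n_a,y_a)\Bigr).
\]
Here $n_j\in W\rho$ at the leaves, and $n_a=0$ at the vertices of valency two. Put $m=n_0+\sum_jn_j/p_j$. The entry of $\bL_j^{-1}$ joining the two ends of the leg is $1/p_j$. So the Schur complement formula gives $\bL^{-1}[n]=|m|^2/e+\varkappa|\rho|^2$. Completing the square, we find
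\[
F(y)=q^{\varkappa|\rho|^2/2}\sum_nc(n)\,g(n;x)\,q^{|m|^2/2e}\,\ee((m,y)),\qquad
g(n;x)=\frac{\Av_\lambda q^{-\bL[\lambda-\bL^{-1}n]/2}}{\mathcal G(x)^\ell}.
\]
The function $g(n;x)$ depends only on $n$ modulo $\bL X^\ell$, so we may write $g(n;x)=\sum_ug_u(x)\ee((n,u))$. Then $F=q^{\varkappa|\rho|^2/2}\sum_ug_u(x)T_xf_u$, and we apply $\CT$.

Let $\vartheta(w)=\sum_{\lambda\in X}\ee(w|\lambda|^2/2)$ and $\vartheta_n(w)=\sum_{\lambda\in X^\ell}\ee(w\bL[\lambda-\bL^{-1}n]/2)$. Up to a positive constant, $\overline{\mathcal G(x)}$ is $\lim_{t\to0}t^{r/2}\vartheta(x+\I t)$, and similarly for $\vartheta_n$. So $\cQ$ is the set of finite cusps where $\vartheta$ does not vanish, and $\overline{g(n;x)}$ is a constant times the value of $\vartheta_n/\vartheta^\ell$ at $x$. This quotient is invariant under some $\Gamma(M)$~\cite[\S2]{Shi}. Since $g(n;0)=1$, we get $g_u=\delta_{u,0}$ on $\cQ_0$.

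For the Poincar\'e sphere, $\bL$ is the $E_8$ Cartan matrix, so only $u=0$ occurs. The isomorphism $E_8\oplus\langle-1\rangle\cong\langle1\rangle^8\oplus\langle-1\rangle$ gives $g_0=1$.
\end{proof}

\section{WRT Invariant as an Iterated Eichler Integral}\label{sec:sph}

\subsection{Rigid Root Systems}

Let $\bar\Gamma\subset\mathrm{SO}(3)$ be the polyhedral group of type $(p_1,p_2,p_3)$. Its poles on the sphere form three orbits, with cyclic stabilizers $\bar\Gamma_j$ of order $p_j$. There are $|\bar\Gamma|+2$ poles, and each non-trivial rotation fixes two of them. By Frobenius reciprocity, every representation $E$ of $\bar\Gamma$ satisfies
\begin{equation}\label{euler}
\sum_j\dim E^{\bar\Gamma_j}=\dim E+2\dim E^{\bar\Gamma}.
\end{equation}
In particular, Klein's invariant binary forms of degree $2m$ form a space of dimension
\[
\iota(m)=1-m+\sum_j\lfloor m/p_j\rfloor\ge0 .
\]
Call a root system \emph{rigid} if $\iota(m)=0$ for each of its exponents $m$. The irreducible rigid systems are listed in Table~\ref{tab:rigid}. For a subspace $U\subset V$ put $\Phi_U=\Phi\cap U$. These are the Levi subsystems, and they correspond up to conjugacy to subdiagrams of the Dynkin diagram. We define
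\begin{equation}\label{defd}
d=\text{the largest rank of a rigid Levi subsystem of }\Phi .
\end{equation}
Inspection of the subdiagrams gives the values stated in the introduction.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||l|l}
&m\text{ with }\iota(m)=0&\text{irreducible rigid systems}\\ \hline\hline
(2,2,K)&m\text{ odd},\ m<K&A_1,B_n,C_n,D_{2n},G_2,F_4,E_7,E_8\\
&&\quad\text{with Coxeter number at most }K\\
(2,3,3)&1,2,5&A_1,A_2,G_2\\
(2,3,4)&1,2,3,5,7,11&A_{\le3},B_{\le4},C_{\le4},D_4,G_2,F_4\\
(2,3,5)&1,2,3,4,5,7,8,9,11,&A_{\le5},B_{\le7},C_{\le7},D_4,D_5,D_6,D_8,\\
&13,14,17,19,23,29&\quad\text{and all exceptional systems}
\end{array}
\]
\caption{Rigid root systems.}\label{tab:rigid}
\end{table}

For a root system $\Sigma$, let $P^\vee(\Sigma)\supset Q^\vee(\Sigma)$ be the coweight and coroot lattices. Given a base, $\rho^\vee$ denotes the vector with $(\alpha,\rho^\vee)=\hgt\alpha$. For a complex vector $z$ put $\Sigma(z)=\{\alpha\in\Sigma:(\alpha,z)\in\Z\}$.

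\begin{prop}\label{prop:order}
Let $\Sigma$ have rank $k$. Suppose that $(\alpha,p_jz_j-z_0)\in\Z$ for all $\alpha\in\Sigma$ and $j=1,2,3$. Then
\[
\frac12\Bigl(\sum_{j=1}^3|\Sigma(z_j)|-|\Sigma(z_0)|\Bigr)\ge-k .
\]
If equality holds, then $\Sigma(z_0)$ has rank $k$ and $\Sigma$ is rigid.
\end{prop}

\begin{proof}
Let $\Sigma'=\Sigma(z_0)$, with exponents $m_i$. It contains each $\Sigma(z_j)$, and $p_jz_j$ is integral on it. For a strictly dominant $\lambda\in P^\vee(\Sigma')$, the product
\[
\prod_{\alpha\in\Sigma'_+}\frac{1-t^{(\alpha,\lambda)}}{1-t^{\hgt\alpha}}
\]
is a polynomial, by Weyl's character formula for the dual root system. Take $\lambda$ congruent to $p_jz_j$ modulo $p_j$ on $\Sigma'$, and let $t$ be a primitive $p_j$-th root of unity. This gives
\begin{equation}\label{minimal}
\tfrac12|\Sigma(z_j)|\ge\#\{\alpha\in\Sigma'_+:p_j\mid\hgt\alpha\}=\sum_i\lfloor m_i/p_j\rfloor .
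\end{equation}
The last equality holds because the number of roots of height $h\ge1$ is the number of exponents $m_i\ge h$. (The inequality~\eqref{minimal} is known; see~\cite{Law,NPP}, and~\cite{LLM} for its use with triangle groups.) Since $|\Sigma'|=2\sum m_i$, the quantity in question is at least $\sum_i(\iota(m_i)-1)\ge-k$.

Suppose that equality holds. Then $\Sigma'$ is rigid of rank $k$, and~\eqref{minimal} is an equality for each $j$. We may assume that $\Sigma$ is irreducible, that the $z_j$ lie in its span, and that $\Sigma'\ne\Sigma$. The point $z_0$ is a vertex of an alcove. So $\Sigma'$ arises by deleting a node with mark $n\ge2$ from the extended Dynkin diagram. The group $P^\vee(\Sigma')/P^\vee(\Sigma)$ is cyclic of order $n$, generated by $z_0$.

Let $n\in\{2,4\}$. Among the inner automorphisms of order at most $2$ of a semisimple Lie algebra, those whose fixed subalgebra has least dimension form one conjugacy class. This is the quasi-split class; see Cartan's list in~\cite[Ch.~X]{Hel}. As $p_1=2$, equality in~\eqref{minimal} gives $2z_1\in\rho^\vee+2P^\vee(\Sigma')$, where $\rho^\vee$ refers to some base of $\Sigma'$. Hence $\rho^\vee$ also generates the cyclic group above, and $\Sigma(\rho^\vee)=\Sigma'$.

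Consider the principal $\mathfrak{sl}_2$ of the subalgebra with roots $\Sigma'$, acting on the algebra with roots $\Sigma$. Its weight spaces of weights $0$ and $2$ both have dimension $k$. So its nilpotent element is distinguished, and therefore even~\cite[\S8.2]{CM}. This says that $\Sigma(\rho^\vee)=\Sigma$, a contradiction.

Let $n\in\{3,5,6\}$. Then $(\Sigma,\Sigma')$ is one of
\[
(G_2,A_2),\ (F_4,A_2^2),\ (E_6,A_2^3),\ (E_7,A_2A_5),
\]
or $\Sigma=E_8$ and $\Sigma'$ is $A_8$, $A_2E_6$, $A_4^2$ or $A_1A_2A_5$. In the icosahedral case $\Sigma$ is rigid, as required. In the dihedral case none of these $\Sigma'$ is rigid. In the other two cases only the first three pairs remain. As $p_2=3$, equality in~\eqref{minimal} says that, in each factor $A_2$, the three coordinates of $3z_2$ are distinct modulo $3$. So $3z_2\in Q^\vee(\Sigma')\subset P^\vee(\Sigma)$, which contradicts $n=3$.
\end{proof}

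\subsection{Poles of $f_u$}

Write $f_u=f_{u,U}\,f_u^U$, where $f_{u,U}$ collects the sine factors in~\eqref{fu} with $\alpha\in\Phi_U$. The order of $f_{u,U}$ at a point $b$ is the quantity in Proposition~\ref{prop:order}, for $\Sigma=\Phi_U$, $z_0=u_0+b$ and $z_j=u_j+b/p_j$. The hypothesis of that proposition holds by~\eqref{leg}. Borrowing a term of Heckman and Opdam~\cite{HO}, we call $b\in U$ \emph{residual} if this order is $-\dim U$. In that case $\Phi_U$ is rigid and spans $U$.

\begin{lemma}\label{lem:poles}
We have $f_u\in\cL$. For a path $v=(v_1,\dots,v_k)$, the residue $\Res_vf_u$ is non-zero if and only if $\bar v_j$ is residual in $U_j$ for every $j$. In that case each residue is taken at a simple pole, and
\[
\Res_vf_u=(\Res_vf_{u,U_k})\cdot f_u^{U_k}(\bar v_k+y^\perp).
\]
\end{lemma}

\begin{proof}
Let $p=p_1p_2p_3$ and $D_\alpha=1-\ee((\alpha,u_0+y))$. Then $f_u\prod_{\alpha>0}D_\alpha$ lies in the group ring $\C[X/p]$. It suffices to show that it lies in the ideal generated by the products $\prod_{\alpha\notin B}D_\alpha$, where $B$ runs over the independent sets of positive roots. By faithful flatness, this can be tested in the ring of holomorphic germs at each $b\in V_\C$. There $f_u$ is a unit times a product of powers of the forms $(\alpha,y-b)$. By Proposition~\ref{prop:order}, this product satisfies the hypothesis of Lemma~\ref{lem:frac}(2), which gives the required membership.

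For the residues we use induction on $j$. Suppose that $\bar v_1,\dots,\bar v_{j-1}$ are residual. After $j-1$ steps we have a non-zero multiple of $f_u^{U_{j-1}}$, restricted to $\bar v_{j-1}+U_{j-1}^\perp$. Only roots in $U_j\setminus U_{j-1}$ affect its order along $y_j=|v_j|$. That order is therefore $j-1$ plus the order of $f_{u,U_j}$ at $\bar v_j$. It is at least $-1$, with equality exactly when $\bar v_j$ is residual.
\end{proof}

\subsection{The Formula}

Call two residual points $b,b'\in U$ \emph{equivalent} if, for each $j$, the points $u_j+b/p_j$ and $u_j+b'/p_j$ are conjugate under the affine Weyl group $W(\Phi_U)\ltimes Q^\vee(\Phi_U)$. Residual points lie in one rational coset of $P^\vee(\Phi_U)$. So there are finitely many classes $[b]$, and each is a finite union of cosets of $p_1p_2p_3\,Q^\vee(\Phi_U)$. The part of $\Delta$ coming from the roots outside $U$ is invariant under this affine Weyl group. Together with~\eqref{leg}, this shows that $f_u^U(b+y^\perp)$ depends only on $[b]$.

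Let $k=\dim U$. We define $I_{u,U,[b]}=I(\bt)$, where $\bt\in\Theta^{\otimes k}$ has coefficients
\begin{equation}\label{defI}
[\bt]_\xi=\sum_{|v|=\xi,\ U_k=U,\ \bar v_k\in[b]}\Res_vf_{u,U}.
\end{equation}
Such a tensor exists. Indeed, only finitely many flags $(U_j)$ contribute, and for a fixed frame $\nu$ adapted to a flag the iterated residue is a periodic function of the end point. So the series with coefficients~\eqref{defI} has the form~\eqref{poisson}.

\begin{theorem}\label{thm:main}
For every simple $\g$ we have, on $\cQ$,
\begin{equation}\label{mainformula}
Z_\g=\sum_{u,\,U,\,[b]}g_u\;P_{u,U,[b]}\;I_{u,U,[b]},\qquad P_{u,U,[b]}=\bigl\langle f_u^U(b+y^\perp)\bigr\rangle_0\in\cP .
\end{equation}
Here $U$ runs over the spans of the rigid Levi subsystems, and terms with $I_{u,U,[b]}=0$ are omitted. The integral $I_{u,U,[b]}$ has length $\dim U\le d$.

Moreover, there is a finite set $\mathcal E$ of iterated Eichler integrals, depending on $\M$ but not on $\g$, with the following property. Up to sign, each $I_{u,U,[b]}$ is a product of elements of $\mathcal E$. There is one factor for each irreducible component of $\Phi_U$, and its length is the rank of that component.
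\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:res} to $f_u$, evaluate the residues by Lemma~\ref{lem:poles}, and group the paths by $U_k$ and by the class of the end point. With Proposition~\ref{prop:wrt} this gives~\eqref{mainformula}.

Suppose that $\Phi_U$ is an orthogonal union of two subsystems. For a path with non-zero residue, every $U_j$ is spanned by roots. So the path is a shuffle of paths for the two subsystems, and its residue is the product of their residues. The classes $[b]$ are products as well. Hence the tensor~\eqref{defI} is a shuffle product, and $I_{u,U,[b]}$ factors.

For irreducible $\Phi_U$, the integral is determined up to sign by the isometry type of $\Phi_U$, the projections of $u_0,\dots,u_3$ to $U$ modulo $Q^\vee(\Phi_U)$, and $[b]$. The projections lie in $(\det\bL)^{-1}P^\vee(\Phi_U)$. By Table~\ref{tab:rigid}, there are finitely many possibilities for fixed $\M$.
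\end{proof}

For $\mathfrak{sl}_n$ the factors have length less than $s$. In particular, in the dihedral case every SU($n$) invariant is a polynomial of degree at most $\lfloor n/2\rfloor$ in the ordinary Eichler integrals $\widetilde\Psi_P^{(a)}$.

As an example, take $\mathfrak{sl}_2$ and the Poincar\'e sphere, so that $e=1/30$ and $\phi=181/30$. With $t=\ee((\alpha,y)/60)$,
\[
f_0=\frac{(1-t^{12})(1-t^{20})(1-t^{30})}{t\,(1-t^{60})},\qquad
Z_{\mathfrak{sl}_2}=2q^{1/120}-\sum_{a=1,11,19,29}\widetilde\Psi_{30}^{(a)} .
\]
This is the formula of Lawrence and Zagier.

\begin{coro}
As $N\to\infty$ with $1/N\in\cQ$, there is an asymptotic expansion
\[
Z_\g(1/N)\simeq\sum_{j=0}^dN^{j/2}\sum_{n=0}^\infty c_{j,n}(N)\,N^{-n}
\]
with coefficients periodic in $N$. It is obtained from~\eqref{mainformula} and the exact identity
\[
I(\theta_1,\dots,\theta_k;1/N)=\sum_{j=0}^k\Bigl(-\sqrt{N/\I}\Bigr)^jI(\theta_1^*,\dots,\theta_j^*;-N)\int_0^{\I\infty}\omega^{1/N}_{\theta_{j+1}}\cdots\omega^{1/N}_{\theta_k}.
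\]
\end{coro}

\begin{proof}
Split the path from $1/N$ to $\infty$ at the cusp $0$. The map $w\mapsto-1/w$ pulls $\omega_\theta^{1/N}$ back to $-\sqrt{N/\I}\,\omega_{\theta^*}^{-N}$, which gives the identity. The last integral is a smooth function of $1/N$ at $0$, since the $\theta_j$ are cusp forms. Both $g_u(1/N)$ and the integrals at $-N$ are periodic in $N$.
\end{proof}

\section{Relationship with the Polyhedral Groups}\label{sec:plato}

\subsection{Flat Connections}

Let $h\in\Gamma$ be the class of a regular fiber, and let $c_j$ be the class of the $j$-th singular fiber. Then $h$ is central, $c_j^{p_j}=h$ and $\Gamma/\langle h\rangle=\bar\Gamma$. The image of $c_j$ generates $\bar\Gamma_j$.

\begin{prop}\label{prop:flat}
The number $d$ defined in~\eqref{defd} is given by~\eqref{depthformula}.
\end{prop}

\begin{proof}
Given $\varrho$, let $S$ be a maximal torus of $Z_G(\varrho)$. The Levi subgroup $L=Z_G(S)$ contains $\varrho(\Gamma)$, and the $\Gamma$-invariants of its Lie algebra form the Lie algebra of $S$. So its semisimple part $\mathfrak l$ has rank $k=r-\dim S$ and no non-zero invariants. Let $\Sigma$ be the root system of $\mathfrak l$.

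Conjugate each $\varrho(c_j)$ within $L$ to a torus element $\exp z_j$. Using the Weyl group of $L$, we can arrange that the elements $\exp(p_jz_j)$ all equal one element $\exp z_0$. Apply~\eqref{euler} to $E=\mathfrak l^{\varrho(h)}$. This gives
\[
\sum_j\bigl(k+|\Sigma(z_j)|\bigr)=k+|\Sigma(z_0)| ,
\]
which is the equality case of Proposition~\ref{prop:order}. So $\Sigma$ is rigid and $k\le d$.

Conversely, $\M$ is spin, so $\Gamma$ lifts to $\mathrm{Spin}(4)=\mathrm{SU}(2)^2$. One of the two projections gives a lift $\Gamma\to\mathrm{SU}(2)$ of $\Gamma\to\bar\Gamma$. Compose it with the principal homomorphism into a Levi subgroup $L$ whose root system is rigid of rank $d$. By Kostant's decomposition $\mathfrak l=\bigoplus_i\mathrm{Sym}^{2m_i}\C^2$, there are no non-zero invariants in $\mathfrak l$. So the connected center of $L$ is a maximal torus of $Z_G(\varrho)$, and it has dimension $r-d$.
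\end{proof}

\subsection{The Exact Depth}

\begin{theorem}\label{thm:depth}
For every $\M$ and every simple $\g$, the function $Z_\g$ on $\cQ$ has depth exactly $d$, and so does its restriction to $\cQ_0$. In particular, there is no formula like~\eqref{mainformula} with integrals of length less than $d$.
\end{theorem}

The main task is to exclude cancellation among the paths of length $d$. For $u=0$ we have $f_0=f_\Phi$, where
\[
f_\Sigma(y)=\prod_{\alpha\in\Sigma_+}\varphi((\alpha,y)),\qquad\varphi(t)=\frac{\prod_j2\I\sin(\pi t/p_j)}{2\I\sin\pi t}.
\]
Since $\varphi$ is even, $f_\Sigma$ does not depend on the choice of positive roots. For $\Sigma$ of rank $k$ and $\xi\in\R_{>0}^k$, put
\[
\sigma_\Sigma(\xi)=\sum_{|v|=\xi}\Res_vf_\Sigma ,
\]
summed over the paths in the span of $\Sigma$. This depends only on the isometry type of $\Sigma$. Below, a tilde marks a subsystem of short roots.

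\begin{lemma}\label{lem:nonzero}
If $\Sigma$ is rigid, then $\sigma_\Sigma\ne0$.
\end{lemma}

\begin{proof}
For reducible $\Sigma$, the function $\sigma_\Sigma$ is the shuffle product of the functions of the components. The squared lengths that occur have bounded denominators, so each non-zero factor has a lexicographically least word in its support. The least shuffle of these words has a non-zero coefficient in the product. We may therefore assume that $\Sigma$ is irreducible, and we may rescale the inner product.

Order a base as $\alpha_1,\dots,\alpha_k$. Let $\Sigma_j$ be generated by $\alpha_1,\dots,\alpha_j$, with vector $\rho_j^\vee$. The vectors $v_j=\rho_j^\vee-\rho_{j-1}^\vee$ form a path, which we call \emph{principal}. We have $(\alpha_j,v_j)=1-(\alpha_j,\rho^\vee_{j-1})\ge1$. So $(\alpha,v_j)>0$ for all positive $\alpha\in\Sigma_j\setminus\Sigma_{j-1}$.

The order of $f_{\Sigma_j}$ at $\rho_j^\vee$ is $\sum(\iota(m)-1)$, summed over the exponents of $\Sigma_j$. By Lemma~\ref{lem:poles}, the residue along a principal path is non-zero exactly when all $\Sigma_j$ are rigid. It is then a positive multiple of
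\[
\prod_{\alpha\in\Sigma_+}(\text{leading Laurent coefficient of }\varphi\text{ at }\hgt\alpha),
\]
which depends only on $\Sigma$. Thus principal paths never cancel each other.

We shall choose a chain $(\Sigma_j)$ of rigid subsystems, whose principal path has lengths $\xi$, and prove the following claim. Every path $v'$ with $|v'|=\xi$ and non-zero residue is principal. This gives $\sigma_\Sigma(\xi)\ne0$.

Let $\Sigma_j'=\Sigma\cap\operatorname{span}(v_1',\dots,v_j')$, which is rigid of rank $j$. Assume inductively that $\Sigma'_{j-1}$ is isometric to $\Sigma_{j-1}$ and that $(v_1',\dots,v'_{j-1})$ is principal for it. It suffices to show that $\Sigma_j'$ is isometric to $\Sigma_j$. Indeed, we can extend the base of $\Sigma'_{j-1}$ to a base of $\Sigma'_j$ by a root that pairs positively with $v_j'$. The next principal step is then a positive multiple of $v_j'$ of length $\xi_j$, so it equals $v_j'$.

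The diagram of $\Sigma_j'$ is that of $\Sigma_{j-1}$ with one node added. The rational spans of $\Sigma_j'$ and $\Sigma_j$ have the same discriminant $\xi_1^2\cdots\xi_j^2$ modulo rational squares. For $j=k$ there is nothing to prove. For $j<k$ we treat each type in turn.

\begin{itemize}
\item $A_k$ with $k\le5$. Take $\Sigma_j=A_j$, of discriminant $j+1$. The other candidate $A_{j-1}A_1$ has discriminant $2j$. These differ modulo squares for $2\le j\le4$.

\item $B_k$ and $C_k$. Take the roots in the first $j$ standard coordinates, of discriminant $1$. The other candidate adds a root $\varepsilon_a\pm\varepsilon_b$ in new coordinates, and has discriminant $2$.

\item $G_2$. The discriminants of $A_1$ and $\widetilde A_1$ differ by a factor $3$.

\item $F_4$, with short roots of length $1$. Take $\widetilde A_1\subset B_2\subset B_3$, all of discriminant $1$. The other candidates are $A_1$, $\widetilde A_2$, $A_1\widetilde A_1$ and $C_3$, of discriminants $2,3,2,2$.

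\item Types $D$ and $E$, in the octahedral and icosahedral cases. Take an initial part of $A_1\subset A_2\subset A_3\subset D_4\subset D_5$, continued by $D_6\subset D_6A_1\subset D_8$ or by $E_6\subset E_7\subset E_8$. The candidates at each step have distinct discriminants, shown in parentheses:
\[
\begin{array}{ll}
A_1\to A_1^2\,(1),\ A_2\,(3);& A_2\to A_2A_1\,(6),\ A_3\,(1);\\
A_3\to A_3A_1\,(2),\ A_4\,(5),\ D_4\,(1);& D_4\to D_4A_1\,(2),\ D_5\,(1);\\
D_5\to D_5A_1\,(2),\ D_6\,(1),\ E_6\,(3);& D_6\to D_6A_1\,(2),\ D_7\,(1)\ \text{ in }D_8;\\
E_6\to E_6A_1\,(6),\ E_7\,(2).&
\end{array}
\]

\item Types $D_{2n}$, $E_7$, $E_8$, in the dihedral case. For $D_{2n}$ take
\[
A_1\subset\dots\subset A_1^{n+1}\subset D_4A_1^{n-2}\subset D_6A_1^{n-3}\subset\dots\subset D_{2n}.
\]
For $E_7$ and $E_8$, continue the chain for $D_6$ by $E_7\subset E_8$.

In the first $n+1$ steps, the only other rigid candidate joins three factors $A_1$ into $D_4$. Since $\xi_j^2=1/2$ in these steps, the end point then projects to the half-sum of four orthogonal roots of $D_4$, which is a root. Three of the twelve positive roots of $D_4$ are orthogonal to it, and $\varphi$ has a double zero at $0$. So $f_{D_4}$ has order at least $6-9>-4$ there, and the point is not residual.

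In the later steps there is no other rigid candidate. Indeed, the rigid Levi subsystems of $D_{2n}$ are the $D_{2a}A_1^{b}$ with $a+b\le n$. Those of $E_7$ and $E_8$ of ranks $5,6,7$ are $D_4A_1$, $D_6$, $E_7$.
\end{itemize}
This proves the claim in all cases.
\end{proof}

Let $\rho_U$ be the Weyl vector of $\Phi_U$.

\begin{lemma}\label{lem:levi}
Among the rigid Levi subsystems of rank $d$, those with least $|\rho_U|$ are isometric to each other.
\end{lemma}

\begin{proof}
We may assume $d<r$. In a classical type $Y_n$, with $Y=B,C$ or $D$, such a subsystem is $A_{n_1-1}\cdots A_{n_t-1}Y_c$. Here $t=n-d$, $1\le n_i\le s$ and $c+\sum n_i=n$. In standard coordinates,
\[
|\rho_U|^2=\sum_{i=1}^t\sum_{a=1}^{n_i-1}\frac{a(a+1)}4+\sum_{a=1}^cb_a^2,
\]
where $b_a=a-\frac12,\ a,\ a-1$ in types $B,C,D$. For fixed $c$, the minimum $H(c)$ is attained only when the $n_i$ are as equal as possible. The same observation, without the factor $Y_c$, settles type $A$.

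On the interval of those $c$ for which the $n_i$ exist, we have $H(c)-H(c-1)=b_c^2-a(a+1)/4$, where $1\le a<s$ and $a$ does not increase with $c$. This difference is strictly increasing. It is never zero, because $a(a+1)$ is not a square. So between two minimizing values of $c$ there is at least one value, and all values between them are forbidden.

In types $B$ and $C$ the allowed values form an interval, so the minimizer is unique. In type $D$ they form the set $\mathcal C$. There $H$ is strictly increasing for $c\ge3$, and for $c\ge2$ in the dihedral case. The only possible tie is therefore $H(0)=H(2)$. It forces $a=1$ in both steps, and then both subsystems are $A_1^d$.

In the exceptional types there is only one isometry class of rank $d$, apart from the following cases. In each of them the subsystems are listed with $|\rho_U|$ strictly increasing.
\[
\begin{array}{ll}
G_2,\ K<6:\ \ \widetilde A_1,\ A_1; & F_4,\ K=4,5:\ \ A_1\widetilde A_1,\ B_2;\\
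F_4,\ 6\le K<12:\ \ C_3,\ B_3; & F_4,\ \text{tetrahedral}:\ \ \widetilde A_2A_1,\ A_2\widetilde A_1;\\
E_7,\ \text{tetrahedral}:\ \ A_2A_1^3,\ A_2^2A_1;\quad & E_8,\ \text{octahedral}:\ \ A_2^2A_1^2,\ A_3A_2A_1,\ A_3^2,\ D_4A_2.
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Formulas~\eqref{mainformula} and~\eqref{modular} show that $Z_\g\in\cF_d$. Restriction to $\cQ_0$ does not increase the depth. By Propositions~\ref{prop:indep} and~\ref{prop:wrt}, it remains to prove that $\langle f_0\rangle_d\ne0$.

Let $b$ be a residual point in a subspace $U$ of dimension $d$. The function $f_0^U(b+y^\perp)$ has no pole, since a pole would give a residual point in dimension $d+1$. So it is a finite sum $\sum_\mu c_\mu\ee((\mu,y))$, and its component of length $0$ is $\sum_\mu c_\mu q^{|\mu|^2/2e}$.

Put $\chi=\sum_j1/p_j-1>0$. Then $\varphi(t)\sim\E^{\pi\I\chi t}$ as $\operatorname{Im}t\to-\infty$. For generic $\eta\in U^\perp$, let $\rho_\eta$ be half the sum of the roots with $(\alpha,\eta)>0$. This vector is orthogonal to $U$, and $\rho_\eta+\rho_U$ is a Weyl vector of $\Phi$. So $|\rho_\eta|^2=|\rho|^2-|\rho_U|^2$.

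Letting $y^\perp\to-\I\infty\,\eta$ shows that the vertices of the Newton polytope of $f_0^U(b+y^\perp)$ are the vectors $\chi\rho_\eta$, each with coefficient $1$. All other points of the polytope are shorter. Hence
\[
\langle f_0^U(b+y^\perp)\rangle_0=n_U\,q^{\chi^2(|\rho|^2-|\rho_U|^2)/2e}+\text{lower powers of }q,
\]
where the number of vertices $n_U\ge1$ does not depend on $b$.

Now take in~\eqref{coef} the power of $q$ that corresponds to the least $|\rho_U|$. Its coefficient is $\sum_Un_U\,\sigma_{\Phi_U}(\xi)$, summed over the minimizing $U$. By Lemma~\ref{lem:levi}, this is a positive multiple of a single $\sigma_\Sigma(\xi)$. By Lemma~\ref{lem:nonzero}, it is non-zero for some $\xi$.
\end{proof}

\subsection{Icosahedral Group}

Let $\M$ be the Poincar\'e sphere. The binary icosahedral group $\Gamma$ has eight non-trivial irreducible representations, of dimensions $2,2,3,3,4,4,5,6$. Under the McKay correspondence they are the nodes of the $E_8$ diagram.

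\begin{theorem}\label{thm:mckay}
To each non-trivial irreducible representation $\varrho$ of $\Gamma$ one can attach an iterated Eichler integral $I_\varrho$ of length $\dim\varrho-1$, with the following properties. Put $I_\varrho=1$ for the trivial representation, and $I_{\varrho\oplus\varrho'}=I_\varrho I_{\varrho'}$.
\begin{enumerate}
\item For every $n\ge2$ there are unique $P_\varrho\in\cP$ such that
\[
Z_{\mathfrak{sl}_n}=\sum_{\varrho\in\mathrm{Hom}(\Gamma,\mathrm{SU}(n))/\mathrm{conj}}P_\varrho\,I_\varrho .
\]
\item The eight integrals $I_\varrho$ are algebraically independent over $\cO$.
\end{enumerate}
In particular, any nine of the functions $Z_{\mathfrak{sl}_n}$ satisfy a non-trivial polynomial relation over $\C[q]$.
\end{theorem}

\begin{proof}
Consider the residual points $b$ for $A_{m-1}$, where $2\le m\le6$. By definition, the class $[b]$ is determined by the conjugacy classes of $Z_j=\exp(b/p_j)$ in SU($m$). By the proof of Proposition~\ref{prop:order}, $b$ is residual exactly when $Z_1^2=Z_2^3=Z_3^5$ is a scalar $\zeta$ and the eigenvalues of each $Z_j$ are spread as evenly as possible over the $p_j$-th roots of $\zeta$. By the Chinese remainder theorem, every such triple of conjugacy classes comes from some $b$.

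We count the triples. If $p_j\mid m$, the class of $Z_j$ is determined by $\zeta$, and $\det Z_j=1$ restricts $\zeta$ to one coset of index $p_j$ in the $m$-th roots of unity. If $p_j\nmid m$, there are $\binom{p_j}{m\bmod p_j}/p_j$ classes for each $\zeta$. The totals are $2,2,2,1,1$ for $m=2,\dots,6$.

The group $\Gamma$ is perfect, so an irreducible $\varrho$ of dimension $m$ maps into SU($m$). By the proof of Proposition~\ref{prop:flat}, $(\varrho(c_j))$ is one of these triples. The triple determines the character of $\varrho$, since every element of $\Gamma$ is conjugate to a power of some $c_j$. As the numbers agree, the classes $[b]$ correspond bijectively to the irreducible representations. Let $I_\varrho=I(\bt_\varrho)$ be the integral~\eqref{defI} of the class of $\varrho$. The expression in (1) now follows from Theorem~\ref{thm:main} and the factorization in its proof. Uniqueness will follow from (2).

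Write points in coordinates modulo $(1,\dots,1)$. The classes are represented by $(0,1,\dots,m-1)$ for $2\le m\le6$, and by
\[
(0,7),\qquad(0,1,8),\qquad(0,1,2,9).
\]
The two representatives with the same $m$ are distinguished by $Z_3$ for $m=2,3$, and by $\zeta$ for $m=4$. Each class is stable under $b\mapsto-b$, because the class of $(0,1,\dots,m-1)$ is and there are at most two classes.

Let $\xi(\varrho)$ be the lengths of the path along $A_1\subset A_2\subset\cdots$ that ends at the representative of $\varrho$. By the induction in Lemma~\ref{lem:nonzero}, every path with these lengths and non-zero residue is principal before its last step. The last step is then determined up to sign, and the path ends in the class of $\varrho$. The last residue is that of $\prod_i\varphi(t-a_i)$, where the $a_i$ are symmetric about $0$. This function is even, so both signs contribute equally. Hence $[\bt_{\varrho'}]_{\xi(\varrho)}\ne0$ if and only if $\varrho'=\varrho$.

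Regard $\xi(\varrho)=(\xi_1,\dots,\xi_{m-1})$ as a word, and expand the bracket $[\cdots[[\xi_1,\xi_2],\xi_3],\dots,\xi_{m-1}]$ as a signed sum of words. The corresponding signed sum of coefficients vanishes on every shuffle product of tensors of positive length~\cite[Ch.~3]{Reu}. Each word in the bracket other than $\xi(\varrho)$ begins with some $\xi_j$, $j\ge2$. Modulo squares $\xi_j^2\equiv j(j+1)$, which is $6,3,5$ or $30$. A path with non-zero residue has $|v_1|^2\equiv2$, so these other words do not occur in any $\bt_{\varrho'}$.

Therefore the eight tensors $\bt_\varrho$ are linearly independent modulo shuffle products. The shuffle algebra is a graded polynomial algebra~\cite[Ch.~6]{Reu}, so they are algebraically independent. Proposition~\ref{prop:indep} now gives (2).
\end{proof}

\section{Conclusions and Discussions}

The expression of the SU(2) invariants of spherical manifolds by Eichler integrals extends to every simple gauge group, with the same space of theta series. The number of integrations is governed by the fundamental group through~\eqref{depthformula}. For example, $Z_{\mathfrak{sl}_n}$ has the full depth $n-1$ if and only if $\Gamma$ has an irreducible representation in SU($n$). For the Poincar\'e sphere, $Z_{\mathfrak{sl}_7}$ has depth $5$, while $Z_{E_8}$ has the full depth $8$. When $d=r$, the terms of length $r$ in~\eqref{mainformula} have $P_{u,V,[b]}=1$. In that case $Z_\g$ is itself a quantum modular form of weight $r/2$ and depth $r$.

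Two limits of these results should be noted. The lower bound in Theorem~\ref{thm:depth} concerns the whole of $\cQ$ and the orbit $\cQ_0$. On another single orbit the depth may be smaller: the SU(2) invariant of the binary octahedral space vanishes at $x=1/N$ for odd $N$~\cite{Hik}. For the Poincar\'e sphere the depth is $d$ on every orbit, because $Z_\g=\langle f_0\rangle$ everywhere. Also, the proof that $f_u\in\cL$ rests on the inequality $\iota(m)\ge0$. This fails for large $m$ when $\sum_j1/p_j<1$, and we make no claim about non-spherical Seifert manifolds.

\end{document}
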